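\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hyp}[theo]{Assumption}
\newtheorem{ex}[theo]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}

\title[Galerkin approximation of Bellman--Isaacs equations]{Beyond twice the strong order: spectral Galerkin approximation of Bellman--Isaacs equations for SPDEs with measurable data}
\author{Claude}
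\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study zero-sum games and control problems for parabolic SPDEs driven by space-time white noise. The associated Bellman--Isaacs equation, posed on $L^2(\T^d)$, is approximated by equations in finitely many Fourier modes. The drift and the costs act pointwise and need only be bounded and measurable. No convexity is assumed.

We correct the Galerkin scheme by convolving the pointwise Hamiltonian with a Gaussian whose variance is that of the discarded modes. For the stochastic heat equation, the value function and its gradient then converge with every order below $3/2$ in the number of modes, which is three times the strong order. For $\gamma$-H\"older data the threshold is $(3+\gamma)/2$. These exponents are optimal, and the feedback built from the discrete gradient is nearly optimal at the same rate. Without the correction, value and gradient converge with order exactly $1$, still for measurable data. Corresponding results are proved for the operator $(-\Delta)^s$ in any dimension $d<2s$.
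\end{abstract}

\maketitle

\section{Introduction}

Dynamic programming turns the control of a stochastic partial differential equation (SPDE) into a nonlinear PDE in infinitely many variables. The well-posedness of such PDEs has been studied for several decades, see \cite{CDP,FT} and the monograph \cite{FGS}. Much less is known about the error made when only finitely many variables are kept, although any computation begins with this step. This article determines the order of that error, for the value function and for the gradient that drives the optimal feedback, in a class of problems with no regularity assumption on the data.

The state is a function on the torus $\T^d$ and solves
\begin{equation}\label{eq:state}
dX(t)=AX(t)\,dt+f\bigl(t,\cdot,X(t),a(t),b(t)\bigr)\,dt+dW(t)
\end{equation}
in $H=L^2(\T^d)$. Here $A=-(-\Delta)^s$, $W$ is a cylindrical Wiener process, and $f$ acts pointwise. Two players choose the distributed controls $a(t,x)$ and $b(t,x)$. The first minimizes, and the second maximizes, the expectation of
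\begin{equation}\label{eq:payoff}
\int_t^T\!\!\int_{\T^d}\ell\bigl(r,x,X(r,x),a(r,x),b(r,x)\bigr)\,dx\,dr+\int_{\T^d}g\bigl(x,X(T,x)\bigr)\,dx .
\end{equation}
Optimal control is the case of a single player. With $h=\min_a\max_b(fp+\ell)$, the upper value $V$ solves the Bellman--Isaacs equation
\begin{equation}\label{eq:HJB}
\partial_tV+\tfrac12\operatorname{Tr}D^2V+\langle Au,DV\rangle+\int_{\T^d}h\bigl(t,x,u(x),DV(t,u)(x)\bigr)\,dx=0,
\end{equation}
with $V(T,u)=\int g(x,u(x))\,dx$. In this introduction we discuss the heat equation, $d=s=1$, and we keep the Fourier modes $|k|\le N$.

\medskip

Without control, the state is approximated in mean square with order $1/2$, the \emph{strong order}. Expectations of smooth test functions converge with twice this order, the \emph{weak order}. The latter fact has been proved through the Kolmogorov equation \cite{Deb,AL} and through a mild It\^o formula \cite{CJK}. Br\'ehier, Hairer and Stuart \cite{BHS} obtain it from a second-order Taylor expansion, whose first-order term vanishes because the discarded modes of the noise are centred and independent of the retained ones.

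These arguments meet two obstacles in \eqref{eq:HJB}. First, the players observe the discarded modes and may correlate their controls with them. Second, there is no smoothness to expand: the operation $\min\max$ destroys it, and switching drifts or threshold costs are discontinuous from the start. The second obstacle is serious even for the linear equation. Br\'ehier \cite{Bre} showed that the worst-case weak order over bounded Lipschitz test functions on $H$ is only the strong order, and that there is no uniform convergence over bounded continuous ones. He left open the identification of classes of irregular test functions with better rates.

Earlier approximation results for control problems follow other routes. Galerkin estimates for deterministic problems are given in \cite{CKL}, and strong error estimates for linear-quadratic problems with SPDEs in \cite{PW}. Feedback controls for stochastic reaction-diffusion equations are approximated in \cite{SVW}, with rates when a Lipschitz optimal feedback exists. Neural network approximations of equations like \eqref{eq:HJB} are analysed in \cite{CFHS}. For uncontrolled equations, strong order almost $1/2$ in space is known for bounded measurable drift \cite{BDG}, and the classical strong orders have been overcome for regular nonlinearities \cite{DGK,AGK}. These works give no rate for \eqref{eq:HJB} with discontinuous data, and no rate beyond the weak order for a control problem or a game.

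\medskip

Our argument rests on the fact that \eqref{eq:HJB} sees the state only through a spatial integral of point values. Let $\eta$ denote the discarded modes, sampled from their Gaussian equilibrium. At each point, $\eta(x)$ is a centred Gaussian variable with variance $\sigma^2\asymp N^{-1}$. If the gradient $p$ did not depend on $\eta$, then averaging over $\eta$ would simply replace $h$ by
\[
h^{[\sigma^2]}(t,x,y,p)=\E\,h\bigl(t,x,y+\eta(x),p\bigr).
\]
We therefore use $h^{[\sigma^2]}$ and $g^{[\sigma^2]}$ in the Galerkin equation. The main step is to show that $DV$ is indeed almost independent of the high modes: changing them moves $DV$ by about $N^{-3/2}$. This is better than the bound $N^{-1}$ (up to logarithms) given by the general smoothing estimate for the Ornstein--Uhlenbeck semigroup. It follows by freezing $DV$ at its mean inside $h$ and controlling the remainder with a dimension-free variance bound.

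Replacing unresolved variables by their equilibrium average is the principle of optimal prediction \cite{CKK}; here it is applied to the Hamiltonian, after the optimization. The cancellation of first-order terms by independence, as in \cite{BHS}, appears below as the identity $\partial_vh^{[v]}=\frac12\partial_y^2h^{[v]}$. The use of Gaussian smoothing, scale by scale, to handle measurable coefficients is familiar from regularization by noise \cite{Le,BDG}.

\medskip

Our main result is Theorem~\ref{theo:main}. For data that are $\gamma$-H\"older in the state, where $\gamma=0$ means merely measurable, the corrected scheme approximates $V$ and $DV$ with every order below $(3+\gamma)/2$. Corollary~\ref{cor:feedback} gives a nearly optimal feedback for the original SPDE at the same rate. Theorem~\ref{theo:plain} shows that the uncorrected scheme approximates $V$ and $DV$ with order $1$. Its uncontrolled case provides a class of irregular test functions of the kind sought in \cite{Bre}. Theorem~\ref{theo:sharp} shows that none of these exponents can be improved. We work throughout with periodic boundary conditions, additive noise and bounded coefficients, and we do not discretize time.

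The plan is as follows. Section~\ref{sect:not} sets out notation and assumptions. Section~\ref{sect:wp} constructs $V$, relates it to the game, and proves the regularity estimate. The corrected scheme is treated in Section~\ref{sect:corrected}, the uncorrected one in Section~\ref{sect:plain}, and the lower bounds in Section~\ref{sect:sharp}.

\section{Notation and Assumptions}\label{sect:not}

We describe in turn the linear operator, the noise, the Hamiltonian, and the smoothing operation used in the scheme.

\subsection{The function space and the linear operator}

Let $\T^d=(\R/\Z)^d$ and $H=L^2(\T^d;\R)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. Fix $T>0$ and $s>d/2$, and set
\[
A=-(-\Delta)^s,\qquad \rho=1-\frac{d}{2s}\in(0,1).
\]
Let $(e_k)_{k\in\Z^d}$ be the real Fourier basis: $e_0=1$, and $\{e_k,e_{-k}\}$ is the pair $\sqrt2\cos(2\pi k\cdot x)$, $\sqrt2\sin(2\pi k\cdot x)$. Then $Ae_k=-\lambda_ke_k$ with $\lambda_k=(2\pi|k|)^{2s}$. For $0<K\le\infty$, let $P_K$ be the orthogonal projection onto the closed span $H_K$ of $\{e_k:\lambda_k\le K\}$, and let $P_K^\perp=I-P_K$. The discretization parameter is a cutoff $\Lambda\ge1$. Keeping the modes $|k|\le N$ corresponds to $\Lambda=(2\pi N)^{2s}$.

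Derivatives of real functions on $H_K$ are identified with vectors in $H_K$. We write $\|\psi\|_\infty$ for the supremum norm and $\|\psi\|_{C^1}=\|\psi\|_\infty+\|D\psi\|_\infty$. For a real or $H$-valued random variable, $\|Y\|_2^2=\E\|Y\|^2$ and $\Var Y=\|Y-\E Y\|_2^2$.

The constants $c,C>0$ depend only on $d,s,T$ and on the parameters $L,\gamma,\beta$ introduced below. We always write $\theta=T-t$. We often use that, for $a_1,a_2\in[0,1)$,
\begin{equation}\label{eq:beta}
\int_t^T(r-t)^{-a_1}(T-r)^{-a_2}\,dr\le C\theta^{-\max(a_1,a_2)} .
\end{equation}

\subsection{The noise term}

The stochastic convolution $Z(\tau)=\int_0^\tau e^{(\tau-r)A}dW(r)$ has independent centred Gaussian coordinates, with variances $q_k(\tau)=\int_0^\tau e^{-2\lambda_kr}dr$. Set
\[
v_\Lambda(\tau)=\sum_{\lambda_k\le\Lambda}q_k(\tau),\qquad v(\tau)=v_\infty(\tau),\qquad \sigma_K^2=\sum_{\lambda_k>K}\frac1{2\lambda_k}.
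\]
We have $q_k(\tau)\asymp\min(\tau,\lambda_k^{-1})$, and the number of eigenvalues below $K$ is of order $K^{1-\rho}$. Hence, for $0<\tau\le T$, $K\ge\min(1,1/T)$ and $\Lambda\ge1$,
\begin{equation}\label{eq:var}
\sigma_K^2\asymp K^{-\rho},\qquad v(\tau)\asymp\tau^\rho,\qquad v_\Lambda(\tau)\ge c\min\bigl(\tau^\rho,\tau\Lambda^{1-\rho}\bigr).
\end{equation}
The strong error $\|P_\Lambda^\perp Z(T)\|_2$ is of order $\Lambda^{-\rho/2}$.

\subsection{The Hamiltonian}

\begin{hyp}\label{ass:h}
The functions $h:[0,T]\times\T^d\times\R\times\R\to\R$ and $g:\T^d\times\R\to\R$ are Borel. There are $L\ge1$ and $\gamma\in[0,1]$ such that, for all values of the arguments,
\[
|g(x,y)|\le L,\qquad |h(t,x,y,0)|\le L,\qquad |h(t,x,y,p)-h(t,x,y,p')|\le L|p-p'|,
\]
and
\[
|g(x,y)-g(x,y')|\le2L|y-y'|^\gamma,\qquad |h(t,x,y,p)-h(t,x,y',p)|\le2L(1+|p|)|y-y'|^\gamma .
\]
\end{hyp}

For $\gamma=0$ the second line follows from the first, so no continuity in $(t,x,y)$ is required. For $u,p\in H$ define the Borel functions
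\[
\HH(t,u,p)=\int_{\T^d}h\bigl(t,x,u(x),p(x)\bigr)\,dx,\qquad G(u)=\int_{\T^d}g\bigl(x,u(x)\bigr)\,dx .
\]
Then $|\HH(t,u,p)|\le L(1+\|p\|)$, and $\HH$ is $L$-Lipschitz in $p$.

\begin{ex}\label{ex:game}
Let $\mathbb A$ and $\mathbb B$ be compact metric spaces. Let $f$ and $\ell$ be real Borel functions of $(t,x,y,a,b)\in[0,T]\times\T^d\times\R\times\mathbb A\times\mathbb B$, bounded by $L$ and continuous in $(a,b)$. If $\gamma>0$, assume also that they are $\gamma$-H\"older in $y$ with constant $2L$. Then
\[
h(t,x,y,p)=\min_{a\in\mathbb A}\max_{b\in\mathbb B}\bigl(f(t,x,y,a,b)\,p+\ell(t,x,y,a,b)\bigr)
\]
satisfies the conditions of Assumption~\ref{ass:h}.
\end{ex}

The critical exponent of the problem is
\[
\beta_*=1-\frac{(1-\gamma)\rho}{2}\in\Bigl(\frac12,1\Bigr].
\]
Throughout, $\beta$ is a number in $[1/2,\beta_*)$, and we set
\begin{equation}\label{eq:exponents}
\epsilon=\frac{\beta_*-\beta}3,\qquad \kappa=1-\beta_*+\epsilon,\qquad \alpha=\beta+\kappa+\epsilon=1-\epsilon .
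\end{equation}
Note that $0<\epsilon\le\frac16$, $0<\kappa<\frac12$ and $\frac12<1-\kappa\le\alpha<1$. By \eqref{eq:var}, $v(\tau)^{(\gamma-1)/2}\le C\tau^{-\kappa}$.

\subsection{Gaussian smoothing}

For $v\ge0$, let $h^{[v]}$ and $g^{[v]}$ be the convolutions of $h$ and $g$, in the variable $y$, with the law $\mathcal N(0,v)$. They satisfy Assumption~\ref{ass:h} with the same constants. The corresponding functionals are denoted by $\HH^{[v]}$ and $G^{[v]}$.

Let $Y$ be a centred Gaussian element of $H$ whose coordinates are independent, with variances $c_k=c_{-k}$. Since $e_k^2+e_{-k}^2=2$, the variable $Y(x)$ has law $\mathcal N(0,\sum_kc_k)$ for almost every $x$. By Fubini's theorem, for deterministic $u,p\in H$,
\begin{equation}\label{eq:average}
\E\,\HH(t,u+Y,p)=\HH^{[v]}(t,u,p),\qquad \E\,G(u+Y)=G^{[v]}(u),\qquad v=\sum_kc_k .
\end{equation}

\begin{lem}\label{lem:smooth}
Let $\sigma>0$ and $\KK^{[v]}=\HH^{[v+\sigma^2]}-\HH^{[v]}$. Omit the time variable. For $v>0$,
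\begin{align}
|\HH^{[v]}(u,p)-\HH^{[v]}(u',p)|&\le Cv^{(\gamma-1)/2}(1+\|p\|)\|u-u'\|,\label{eq:s1}\\
|\KK^{[v]}(u,p)-\KK^{[v]}(u',p)|&\le \frac{C\sigma^2}{v+\sigma^2}\,v^{(\gamma-1)/2}(1+\|p\|)\|u-u'\|.\label{eq:s2}
\end{align}
For $v\ge0$,
\begin{equation}\label{eq:s3}
|\KK^{[v]}(u,p)|\le\frac{C\sigma^2}{v+\sigma^2}(1+\|p\|),\qquad
|\KK^{[v]}(u,p)-\KK^{[v]}(u,p')|\le\frac{C\sigma^2}{v+\sigma^2}\|p-p'\| .
\end{equation}
The same bounds hold for $G$, with $p=0$.
\end{lem}

\begin{proof}
Let $\phi$ be a bounded Borel function on $\R$, and let $[\phi]_\gamma$ be its $\gamma$-H\"older seminorm (its oscillation if $\gamma=0$). Derivatives of the Gaussian kernel have integral zero, so $\|\partial^n\phi^{[v]}\|_\infty\le C_nv^{(\gamma-n)/2}[\phi]_\gamma$ for $n\ge1$. Likewise $\|\partial^2\phi^{[v]}\|_\infty\le Cv^{-1}\|\phi\|_\infty$.

If $\sigma^2\le v$, integrate $\partial_v\phi^{[v]}=\frac12\partial^2\phi^{[v]}$ over $[v,v+\sigma^2]$. If $\sigma^2>v$, use the triangle inequality. In both cases
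\[
\|\phi^{[v+\sigma^2]}-\phi^{[v]}\|_\infty\le\frac{C\sigma^2}{v+\sigma^2}\|\phi\|_\infty,\qquad
\|\partial(\phi^{[v+\sigma^2]}-\phi^{[v]})\|_\infty\le\frac{C\sigma^2}{v+\sigma^2}v^{(\gamma-1)/2}[\phi]_\gamma .
\]
Apply these bounds to $\phi=h(t,x,\cdot,p(x))$ and to $\phi=h(t,x,\cdot,p(x))-h(t,x,\cdot,p'(x))$. Then integrate in $x$ and use the Cauchy--Schwarz inequality.
\end{proof}

\section{Well-posedness and Regularity of the Value Function}\label{sect:wp}

The first three subsections adapt standard material \cite{DPZ,FGS} to measurable data. The new estimate is Proposition~\ref{prop:reg}.

\subsection{The Ornstein--Uhlenbeck semigroup}

For $1\le\Lambda\le\infty$ and a bounded Borel function $\psi$ on $H_\Lambda$, with values in $\R$ or $H$, set
\[
R^\Lambda_\tau\psi(u)=\E\,\psi\bigl(e^{\tau A}u+P_\Lambda Z(\tau)\bigr),\qquad R_\tau=R_\tau^\infty .
\]
By the Cameron--Martin formula \cite[Chapter 9]{DPZ}, $R_\tau^\Lambda\psi$ is of class $C^1$ for $\tau>0$. Its derivative in the direction $w\in H_\Lambda$ is
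\begin{equation}\label{eq:CM}
\partial_wR^\Lambda_\tau\psi(u)=\E\bigl[\psi\bigl(e^{\tau A}u+P_\Lambda Z(\tau)\bigr)\WW_\tau(w)\bigr],\qquad
\WW_\tau(w)=\sum_k\frac{e^{-\lambda_k\tau}}{\sqrt{q_k(\tau)}}\langle w,e_k\rangle\zeta_k ,
\end{equation}
where the $\zeta_k=q_k(\tau)^{-1/2}\langle Z(\tau),e_k\rangle$ are independent standard Gaussian variables. Jensen's inequality gives $q_k(\tau)\ge\tau e^{-\lambda_k\tau}$. Therefore
\begin{equation}\label{eq:weight}
\|\WW_\tau(w)\|_2\le\tau^{-1/2}\|e^{\tau A/2}w\|,\qquad \|DR^\Lambda_\tau\psi\|_\infty\le\tau^{-1/2}\|\psi\|_\infty .
\end{equation}

\begin{lem}\label{lem:OU}
Let $\psi:H\to\R$ be bounded and Borel, let $\pi=DR_\tau\psi$, and let $M=\|DR_{\tau/2}\psi\|_\infty$. For all $u\in H$, $K>0$, $w\in H_K^\perp$, $\tau'>0$ and $\Lambda\le\infty$,
\begin{align}
\|P_K^\perp\pi(u)\|&\le e^{-K\tau/2}M,\label{eq:OU1}\\
\|\pi(u+w)-\pi(u)\|&\le\min\bigl(2,\sqrt{2/\tau}\,e^{-K\tau/4}\|w\|\bigr)M,\label{eq:OU2}\\
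\Var\pi\bigl(u+P_\Lambda Z(\tau')\bigr)&\le\min(1,2\tau'/\tau)\,M^2.\label{eq:OU3}
\end{align}
\end{lem}

\begin{proof}
Let $\Psi=DR_{\tau/2}\psi$. Differentiating $R_\tau\psi=R_{\tau/2}(R_{\tau/2}\psi)$ gives $\pi=e^{\tau A/2}R_{\tau/2}\Psi$. This yields \eqref{eq:OU1}. It also yields \eqref{eq:OU2}, by \eqref{eq:CM} and \eqref{eq:weight} applied to $\Psi$.

By \eqref{eq:CM}, $\|\partial_{e_k}R_{\tau/2}\Psi(u)\|^2\le(2/\tau)\|\E[Y\zeta_k]\|^2$, where $Y=\Psi(e^{\tau A/2}u+Z(\tau/2))$ and the $\zeta_k$ are those at time $\tau/2$. Bessel's inequality gives $\sum_k\|\E[Y\zeta_k]\|^2\le M^2$. Hence $\sum_k\|\partial_{e_k}\pi(u)\|^2\le2M^2/\tau$ for every $u$. Since $q_k(\tau')\le\tau'$, the Gaussian Poincar\'e inequality bounds the variance by $2\tau'M^2/\tau$. The bound by $M^2$ is immediate.
\end{proof}

\subsection{Mild solutions}

\begin{defi}
Let $1\le\Lambda\le\infty$. A \emph{mild solution on $H_\Lambda$ with data $(h,g)$} is a Borel function $U$ on $[0,T)\times H_\Lambda$, of class $C^1$ in the second variable, such that $\sup_t\theta^{1/2}\|DU(t)\|_\infty<\infty$ and
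\begin{equation}\label{eq:mild}
U(t)=R^\Lambda_{T-t}G+\int_t^TR^\Lambda_{r-t}\bigl[\HH(r,\cdot,DU(r,\cdot))\bigr]\,dr .
\end{equation}
\end{defi}

\begin{propo}\label{prop:wp}
Under Assumption~\ref{ass:h} there is a unique mild solution $U$ on $H_\Lambda$, and $\|DU(t)\|_\infty\le C\theta^{-1/2}$.

Suppose that $U'$ satisfies $\sup_t\theta^\alpha\|DU'(t)\|_\infty<\infty$ and solves \eqref{eq:mild} with an additional term $S(t)$ on the right-hand side, where $\|S(t)\|_{C^1}\le\delta\theta^{-\alpha}$. Then
\[
\|U(t)-U'(t)\|_{C^1}\le C\delta\theta^{-\alpha}.
\]
The constants do not depend on $\Lambda$.
\end{propo}

\begin{proof}
For $a\in\{1/2,\alpha\}$ and $m>0$, consider Borel maps $\pi:[0,T)\times H_\Lambda\to H_\Lambda$ with the norm $\sup_te^{-m\theta}\theta^a\|\pi(t)\|_\infty$. By \eqref{eq:weight}, the map
\[
\pi\mapsto DR^\Lambda_{T-t}G+\int_t^TDR^\Lambda_{r-t}\bigl[\HH(r,\cdot,\pi(r,\cdot))\bigr]\,dr
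\]
preserves this Banach space. Its Lipschitz constant is at most
\[
L\sup_{0<\theta\le T}\theta^a\int_0^\theta\tau^{-1/2}e^{-m\tau}(\theta-\tau)^{-a}d\tau\le Cm^{-1/4},
\]
because $e^{-m\tau}\le(m\tau)^{-1/4}$. Choose $m$ so that this is at most $1/2$. The case $a=1/2$ gives existence, uniqueness and the gradient bound. The case $a=\alpha$ gives $\|DU(t)-DU'(t)\|_\infty\le C\delta\theta^{-\alpha}$. Inserting this into \eqref{eq:mild} bounds $U-U'$.
\end{proof}

From now on $V$ denotes the mild solution on $H$, and
\[
\psi_r(u)=\HH\bigl(r,u,DV(r,u)\bigr),\qquad \|\psi_r\|_\infty\le C(T-r)^{-1/2}.
\]
Differentiating \eqref{eq:mild} gives
\begin{equation}\label{eq:DV}
DV(t)=DR_{\theta}G+\int_t^TDR_{r-t}\psi_r\,dr .
\end{equation}

\subsection{The differential game}

We take $h$ as in Example~\ref{ex:game} and use the weak formulation of the game, as in \cite{HL}. A \emph{feedback} is a Borel map $\mathsf a:[0,T)\times H\times\T^d\to\mathbb A$. A \emph{response} to $\mathsf a$ from $(t,u)$ consists of a filtered probability space with a cylindrical Wiener process, a progressively measurable $\mathbb B$-valued field $b$, and a mild solution $X$ of \eqref{eq:state} with $X(t)=u$ and $a(r,x)=\mathsf a(r,X(r),x)$. Its payoff $J$ is the expectation of \eqref{eq:payoff}. By Girsanov's theorem, any choice of $b$ in feedback form defines a response.

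The measurable maximum theorem \cite[Theorem 18.19]{AB} provides a Borel minimizer $a^*(t,x,y,p)$ in the definition of $h$, and a Borel maximizer $b^*(t,x,y,p,a)$.

\begin{propo}\label{prop:game}
For every feedback and every response,
\begin{equation}\label{eq:verif}
J-V(t,u)=\E\int_t^T\!\!\int_{\T^d}\bigl(f\,p+\ell-h(r,x,X(r,x),p)\bigr)\,dx\,dr,
\end{equation}
where $p=DV(r,X(r))(x)$ and $f,\ell$ are evaluated along the response. Consequently $V(t,u)=\inf\sup J$, the infimum being over feedbacks and the supremum over responses.
\end{propo}

\begin{proof}
Let $F(q)\in H$ be the drift in \eqref{eq:state} at time $q$, so that $\|F(q)\|\le L$. We claim that, for bounded Borel $\phi$,
\[
\E\phi(X(r))=R_{r-t}\phi(u)+\E\int_t^r\langle DR_{r-q}\phi(X(q)),F(q)\rangle\,dq .
\]
For $\phi=\cos\langle\cdot,z\rangle$ or $\sin\langle\cdot,z\rangle$, with $z$ a trigonometric polynomial, this is It\^o's formula in finite dimension. By \eqref{eq:CM} and \eqref{eq:weight}, the identity is preserved under bounded pointwise convergence. The monotone class theorem proves the claim.

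Apply it to $G$ at time $T$ and to $\psi_r$ at time $r$, and integrate in $r$. By \eqref{eq:mild}, \eqref{eq:DV} and Fubini's theorem,
\[
\E G(X(T))+\E\int_t^T\psi_r(X(r))\,dr=V(t,u)+\E\int_t^T\langle DV(q,X(q)),F(q)\rangle\,dq .
\]
This gives \eqref{eq:verif}. If the first player uses $a^*$ with $p=DV$, the integrand in \eqref{eq:verif} is nonpositive for every response. Against any feedback, the response $b^*$ with $p=DV$ makes it nonnegative.
\end{proof}

\subsection{Dependence of the gradient on the high modes}

\begin{propo}\label{prop:reg}
Let Assumption~\ref{ass:h} hold, and let $t<T$ and $u\in H$. For $0<\tau\le T$ and $\Lambda\le\infty$,
\begin{equation}\label{eq:reg1}
\bigl(\Var DV(t,u+P_\Lambda Z(\tau))\bigr)^{1/2}\le C\tau^{1/2-\kappa}\theta^{\kappa-1}.
\end{equation}
For $K>0$ and $w\in H_K^\perp$,
\begin{equation}\label{eq:reg2}
\|P_K^\perp DV(t,u)\|+\|DV(t,u+w)-DV(t,u)\|\le CK^{-\beta}\theta^{-\alpha}(1+\|w\|).
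\end{equation}
\end{propo}

\begin{proof}
\emph{Step 1: the variance bound.} Use \eqref{eq:OU3} and \eqref{eq:weight}, together with $\min(1,z^{1/2})\le z^{1/2-\kappa}$. For bounded $\psi$ and $\tau_1>0$ we obtain
\[
\bigl(\Var DR_{\tau_1}\psi(u+P_\Lambda Z(\tau))\bigr)^{1/2}\le C\tau^{1/2-\kappa}\tau_1^{\kappa-1}\|\psi\|_\infty .
\]
Apply this to each term of \eqref{eq:DV}. Minkowski's inequality and \eqref{eq:beta} give \eqref{eq:reg1}.

\smallskip
\emph{Step 2: improved smoothing.} We claim that, for $0<\tau\le T$,
\begin{equation}\label{eq:improved}
\|DR_\tau G\|_\infty\le C\tau^{-\kappa},\qquad \|DR_\tau\psi_r\|_\infty\le C\tau^{-\kappa}(T-r)^{\kappa-1}.
\end{equation}
By \eqref{eq:average}, $R_\tau G(u)=G^{[v(\tau)]}(e^{\tau A}u)$, so the first bound follows from \eqref{eq:s1}.

For the second, fix $u$, and set $X=e^{\tau A}u+Z(\tau)$ and $\bar p=\E\,DV(r,X)$. By \eqref{eq:CM},
\[
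\partial_wR_\tau\psi_r(u)=\E\bigl[\HH(r,X,\bar p)\WW_\tau(w)\bigr]+\E\bigl[\bigl(\psi_r(X)-\HH(r,X,\bar p)\bigr)\WW_\tau(w)\bigr].
\]
The first term is the derivative at $u$, in the direction $w$ and with $\bar p$ held fixed, of
\[
u'\mapsto R_\tau[\HH(r,\cdot,\bar p)](u')=\HH^{[v(\tau)]}(r,e^{\tau A}u',\bar p).
\]
By \eqref{eq:s1}, its modulus is at most $C\tau^{-\kappa}(T-r)^{-1/2}\|w\|$. By \eqref{eq:weight} and \eqref{eq:reg1}, the modulus of the second term is at most
\[
L\bigl(\Var DV(r,X)\bigr)^{1/2}\tau^{-1/2}\|w\|\le C\tau^{-\kappa}(T-r)^{\kappa-1}\|w\| .
\]
Since $1-\kappa>1/2$, this proves \eqref{eq:improved}.

\smallskip
\emph{Step 3: the high modes.} We have $\min(2,z)\le2z^{2\epsilon}$ and $e^{-cz}\le Cz^{-\beta}$. So the factors multiplying $M$ in \eqref{eq:OU1} and \eqref{eq:OU2} are both at most $C\tau^{-\epsilon}(K\tau)^{-\beta}(1+\|w\|)$. Apply this to each term of \eqref{eq:DV}, with $M$ bounded by \eqref{eq:improved}. Since $\alpha=\beta+\kappa+\epsilon$, the left-hand side of \eqref{eq:reg2} is at most
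\[
CK^{-\beta}(1+\|w\|)\Bigl(\theta^{-\alpha}+\int_t^T(r-t)^{-\alpha}(T-r)^{\kappa-1}dr\Bigr).
\]
We conclude by \eqref{eq:beta}, as $1-\kappa\le\alpha$.
\end{proof}

\section{The Corrected Spectral Galerkin Discretization}\label{sect:corrected}

We define the scheme, prove its convergence, and deduce the estimate for feedback controls. The results are discussed in Section~\ref{sect:comments}.

\subsection{Definition of the scheme}

\begin{defi}
Let $1\le\Lambda<\infty$. The \emph{corrected Galerkin approximation} $\widetilde V_\Lambda$ is the mild solution on $H_\Lambda$ with data $(h^{[\sigma_\Lambda^2]},g^{[\sigma_\Lambda^2]})$. The \emph{uncorrected approximation} $V_\Lambda$ is the mild solution on $H_\Lambda$ with data $(h,g)$.
\end{defi}

Both solve semilinear parabolic equations in finitely many variables. In Example~\ref{ex:game}, the proof of Proposition~\ref{prop:game} shows that $V_\Lambda$ is the upper value of the game for the projected equation
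\[
dX_\Lambda=AX_\Lambda\,dt+P_\Lambda f(t,\cdot,X_\Lambda,a,b)\,dt+P_\Lambda dW .
\]
The correction only requires a one-dimensional convolution of the data.

\subsection{Convergence of the value function and of its gradient}

\begin{theo}\label{theo:main}
Let Assumption~\ref{ass:h} hold, let $\frac12\le\beta<\beta_*=1-\frac{(1-\gamma)\rho}2$, and let $\alpha<1$ be given by \eqref{eq:exponents}. There is $C=C(d,s,T,L,\gamma,\beta)$ such that, for all $\Lambda\ge1$, $t\in[0,T)$ and $u\in H$,
\[
|V(t,u)-\widetilde V_\Lambda(t,P_\Lambda u)|+\|DV(t,u)-D\widetilde V_\Lambda(t,P_\Lambda u)\|\le C\,\frac{1+\|P_\Lambda^\perp u\|}{(T-t)^\alpha}\,\Lambda^{-\beta}.
\]
\end{theo}

\begin{proof}
Let $\eta$ be a centred Gaussian element of $H_\Lambda^\perp$ whose coordinates are independent, with variances $1/(2\lambda_k)$. Then $\E\|\eta\|^2=\sigma_\Lambda^2\le C$. For $u\in H_\Lambda$ define
\[
\Pi\psi(u)=\E\,\psi(u+\eta),\qquad \bar V(t)=\Pi V(t),\qquad\text{so that}\quad D\bar V(t)=P_\Lambda\Pi DV(t).
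\]
We compare $V$ with $\bar V$, and then $\bar V$ with $\widetilde V_\Lambda$.

Let $u\in H$ and $w=\eta-P_\Lambda^\perp u\in H_\Lambda^\perp$, so that $u+w=P_\Lambda u+\eta$. Then
\begin{align*}
|V(t,u)-\bar V(t,P_\Lambda u)|&\le\|P_\Lambda^\perp DV(t)\|_\infty\,\E\|w\|,\\
\|DV(t,u)-D\bar V(t,P_\Lambda u)\|&\le\|P_\Lambda^\perp DV(t,u)\|+\E\|DV(t,u+w)-DV(t,u)\| .
\end{align*}
By \eqref{eq:reg2},
\begin{equation}\label{eq:VVbar}
|V(t,u)-\bar V(t,P_\Lambda u)|+\|DV(t,u)-D\bar V(t,P_\Lambda u)\|\le C\Lambda^{-\beta}\theta^{-\alpha}\bigl(1+\|P_\Lambda^\perp u\|\bigr).
\end{equation}

Take $\eta$ independent of $Z$. The variable $e^{\tau A}\eta+P_\Lambda^\perp Z(\tau)$ has the law of $\eta$ and is independent of $P_\Lambda Z(\tau)$. Hence $\Pi R_\tau=R^\Lambda_\tau\Pi$, and \eqref{eq:mild} gives
\[
\bar V(t)=R^\Lambda_\theta\Pi G+\int_t^TR^\Lambda_{r-t}\Pi\psi_r\,dr .
\]
By \eqref{eq:average}, $\Pi G=G^{[\sigma_\Lambda^2]}$. For $u\in H_\Lambda$, the vector $D\bar V(r,u)$ does not depend on $\eta$, so \eqref{eq:average} also gives
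\[
\E\,\HH\bigl(r,u+\eta,D\bar V(r,u)\bigr)=\HH^{[\sigma_\Lambda^2]}\bigl(r,u,D\bar V(r,u)\bigr).
\]
Using \eqref{eq:VVbar} at the point $u+\eta$, we obtain
\[
\bigl|\Pi\psi_r(u)-\HH^{[\sigma_\Lambda^2]}(r,u,D\bar V(r,u))\bigr|\le L\,\E\|DV(r,u+\eta)-D\bar V(r,u)\|\le C\Lambda^{-\beta}(T-r)^{-\alpha}.
\]
By \eqref{eq:weight} and \eqref{eq:beta}, it follows that
\begin{equation}\label{eq:Vbar}
\bar V(t)=R^\Lambda_\theta G^{[\sigma_\Lambda^2]}+\int_t^TR^\Lambda_{r-t}\bigl[\HH^{[\sigma_\Lambda^2]}(r,\cdot,D\bar V(r,\cdot))\bigr]dr+S(t),
\end{equation}
with $\|S(t)\|_{C^1}\le C\Lambda^{-\beta}\theta^{-\alpha}$. Proposition~\ref{prop:wp} yields $\|\bar V(t)-\widetilde V_\Lambda(t)\|_{C^1}\le C\Lambda^{-\beta}\theta^{-\alpha}$. Together with \eqref{eq:VVbar}, this proves the theorem.
\end{proof}

\subsection{Nearly optimal feedback controls}

The gradient estimate shows that the finite-dimensional solution can be used to control the original SPDE.

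\begin{cor}\label{cor:feedback}
In the setting of Example~\ref{ex:game} and Theorem~\ref{theo:main}, define the feedback
\[
\mathsf a_\Lambda(r,u,x)=a^*\bigl(r,x,u(x),D\widetilde V_\Lambda(r,P_\Lambda u)(x)\bigr).
\]
Every response to $\mathsf a_\Lambda$ from $(t,u)$ satisfies $J\le V(t,u)+C(1+\|u\|)\Lambda^{-\beta}$.
\end{cor}

\begin{proof}
Let $p=DV(r,X(r))(x)$ and $\tilde p=D\widetilde V_\Lambda(r,P_\Lambda X(r))(x)$. Whatever the value of $b$, the choice of $a^*$ gives
\[
fp+\ell\le h(r,x,X(r,x),\tilde p)+L|p-\tilde p|\le h(r,x,X(r,x),p)+2L|p-\tilde p| .
\]
Insert this into \eqref{eq:verif} and apply Theorem~\ref{theo:main}. We conclude because $\alpha<1$ and $\E\|X(r)\|\le C(1+\|u\|)$.
\end{proof}

\subsection{Comments on Theorem~\ref{theo:main}}\label{sect:comments}

The table lists the orders in terms of the largest wave number $N$. The second row anticipates Theorem~\ref{theo:plain} and requires its hypothesis. The last two rows hold up to an arbitrarily small loss.
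\[
\begin{array}{l|c|c}
 & \text{general } d,s & d=s=1\\ \hline
\text{strong error} & s-d/2 & 1/2\\
\text{uncorrected scheme} & 2s-d & 1\\
\text{corrected scheme, measurable data} & s+d/2 & 3/2\\
\text{corrected scheme, Lipschitz data} & 2s & 2
\end{array}
\]

The convolution must be applied after the optimization, because the players see the discarded modes and react to them. For example, let $f=g=0$ and $\ell=b\sin(\xi y)$ with $|b|\le1$, so that $h=|\sin(\xi y)|$. Then $V(0,0)\to2T/\pi$ as $\xi\to\infty$. Smoothing $\ell$ before maximizing would give the Hamiltonian $e^{-\xi^2\sigma_\Lambda^2/2}|\sin(\xi y)|$, which tends to $0$ as $\xi\to\infty$ for each $\Lambda$. Such a scheme does not converge uniformly over measurable data.

\section{Error Estimates for the Uncorrected Scheme}\label{sect:plain}

For smooth $h$, the difference $h^{[\sigma^2]}-h$ is of order $\sigma^2$. For measurable $h$ it is of order one, and becomes small only after averaging over the retained modes. That average is delicate, since the gradient inside $h$ depends on the same modes. We deal with this by conditioning on one frequency scale at a time.

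\begin{theo}\label{theo:plain}
Let Assumption~\ref{ass:h} hold, and assume that $(3-\gamma)\rho<2$. There are $\alpha<1$ and $C$, depending only on $d,s,T,L,\gamma$, such that for all $\Lambda\ge1$, $t\in[0,T)$ and $u\in H$,
\[
|V(t,u)-V_\Lambda(t,P_\Lambda u)|+\|DV(t,u)-DV_\Lambda(t,P_\Lambda u)\|\le C\,\frac{1+\|P_\Lambda^\perp u\|}{(T-t)^\alpha}\,\Lambda^{-\rho}.
\]
\end{theo}

The hypothesis holds for all measurable data if $s<3d/2$. This covers the heat equation in dimension one and the bi-Laplacian in dimensions two and three. It holds for every $s>d/2$ if $\gamma=1$. Taking $h=f(y)p$ shows that test functions $\int g(x,u(x))\,dx$, with $f$ and $g$ merely bounded and measurable, have the full weak order.

The hypothesis is equivalent to $\rho<\beta_*$, so we fix $\beta\in[1/2,\beta_*)$ with $\beta>\rho$. Then $\alpha>\rho+\kappa$. We use the function $\bar V$ from the proof of Theorem~\ref{theo:main}, and the functionals $\KK^{[v]}$ of Lemma~\ref{lem:smooth} with $\sigma=\sigma_\Lambda$. We write $\KK=\KK^{[0]}$.

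\begin{lem}\label{lem:consistency}
Let $\chi_r(u)=\KK(r,u,D\bar V(r,u))$ for $u\in H_\Lambda$. For $0<\tau\le T$,
\[
\|R^\Lambda_\tau\chi_r\|_{C^1}\le C\Lambda^{-\rho}\tau^{-\alpha}(T-r)^{-\alpha},\qquad
\|R^\Lambda_\tau(G^{[\sigma_\Lambda^2]}-G)\|_{C^1}\le C\Lambda^{-\rho}\tau^{-\alpha}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:plain}]
By \eqref{eq:Vbar}, $\bar V$ solves the equation for $V_\Lambda$ with the additional term
\[
S(t)+R^\Lambda_\theta(G^{[\sigma_\Lambda^2]}-G)+\int_t^TR^\Lambda_{r-t}\chi_r\,dr .
\]
By Lemma~\ref{lem:consistency} and \eqref{eq:beta}, its $C^1$ norm is at most $C\Lambda^{-\rho}\theta^{-\alpha}$. Proposition~\ref{prop:wp} and \eqref{eq:VVbar} conclude the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:consistency}]
Fix $r$ and omit it from $\KK$. Set $B=(T-r)^{-\alpha}$ and $\pi=D\bar V(r,\cdot)$. Since $\pi=P_\Lambda\Pi DV(r)$, Propositions~\ref{prop:wp} and~\ref{prop:reg} give, for $u\in H_\Lambda$ and $w\in H_\Lambda\cap H_K^\perp$,
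\begin{equation}\label{eq:pi}
\begin{gathered}
1+\|\pi\|_\infty\le CB,\qquad \bigl(\Var\pi(u+P_\Lambda Z(\tau))\bigr)^{1/2}\le C\tau^{1/2-\kappa}B,\\
\|\pi(u+w)-\pi(u)\|\le CK^{-\beta}B(1+\|w\|).
\end{gathered}
\end{equation}

\emph{Step 1: a deterministic gradient.} For $p\in H$ and $u\in H_\Lambda$, \eqref{eq:average} gives
\[
R^\Lambda_\tau[\KK(\cdot,p)](u)=\KK^{[v_\Lambda(\tau)]}(e^{\tau A}u,p).
\]
We claim that
\begin{equation}\label{eq:frozen}
\|R^\Lambda_\tau[\KK(\cdot,p)]\|_{C^1}\le C\Lambda^{-\rho}\tau^{-\alpha}(1+\|p\|).
\end{equation}
By \eqref{eq:s2} and \eqref{eq:s3}, it suffices to show that, with $v=v_\Lambda(\tau)\le C$,
\[
\frac{\sigma_\Lambda^2}{v+\sigma_\Lambda^2}\,v^{(\gamma-1)/2}\le C\Lambda^{-\rho}\tau^{-\alpha}.
\]
If $\tau\Lambda\ge1$, then $v\ge c\tau^\rho$, and the left-hand side is at most $C\Lambda^{-\rho}\tau^{-\rho-\kappa}$. If $\tau\Lambda<1$, then $v\ge c(\tau\Lambda)\Lambda^{-\rho}$, and the left-hand side is at most
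\[
C(\tau\Lambda)^{-1/2}\Lambda^{\kappa}\le C(\tau\Lambda)^{-\alpha}\Lambda^\kappa\le C\tau^{-\alpha}\Lambda^{-\rho}.
\]
This proves \eqref{eq:frozen}. The same argument gives the bound for $G^{[\sigma_\Lambda^2]}-G$.

\smallskip
\emph{Step 2: decomposition by scales.} Fix $u\in H_\Lambda$ and set $X=e^{\tau A}u+P_\Lambda Z(\tau)$. For $j\ge0$ let
\[
K_j=2^j/\tau,\qquad X_j=e^{\tau A}u+P_{K_j}P_\Lambda Z(\tau),\qquad p_j=\E[\pi(X)\,|\,\FF_j],
\]
where $\FF_j$ is the $\sigma$-field generated by $X_j$. Let $p_{-1}=\E\pi(X)$. Since $p_j=\pi(X)$ as soon as $K_j\ge\Lambda$, we have the finite expansion
\begin{equation}\label{eq:expansion}
\chi_r(X)=\KK(X,p_{-1})+\sum_{j\ge0}\Delta_j,\qquad \Delta_j=\KK(X,p_j)-\KK(X,p_{j-1}).
\end{equation}
By \eqref{eq:pi}, $\|p_0-p_{-1}\|_2\le C\tau^{1/2-\kappa}B$. For $j\ge1$, the vector $X-X_{j-1}$ lies in $H_{K_{j-1}}^\perp$ and has second moment at most $v(T)$. Conditional expectation is an orthogonal projection, so
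\[
\|p_j-p_{j-1}\|_2\le\|\pi(X)-\pi(X_{j-1})\|_2\le CK_j^{-\beta}B .
\]
Since $\beta\ge1/2$, for all $j\ge0$ we get
\begin{equation}\label{eq:incr}
\|p_j-p_{j-1}\|_2\le C2^{-j\beta}\tau^{1/2-\kappa}B .
\end{equation}

Let $l\ge j$. The variables $p_j$ and $p_{j-1}$ are $\FF_l$-measurable, and $X-X_l$ is independent of $\FF_l$. By \eqref{eq:average},
\[
\E[\Delta_j\,|\,\FF_l]=\KK^{[\nu_l]}(X_l,p_j)-\KK^{[\nu_l]}(X_l,p_{j-1}),\qquad \nu_l=\sum_{K_l<\lambda_k\le\Lambda}q_k(\tau).
\]
For $\lambda_k>1/\tau$ we have $q_k(\tau)\ge1/(4\lambda_k)$. Hence $\nu_l+\sigma_\Lambda^2\ge\frac12\sigma_{K_l}^2\ge cK_l^{-\rho}$, also when the sum is empty. By \eqref{eq:s3} and \eqref{eq:incr},
\begin{equation}\label{eq:cond}
\|\E[\Delta_j\,|\,\FF_l]\|_2\le C\Lambda^{-\rho}\,2^{l\rho-j\beta}\,\tau^{1/2-\rho-\kappa}B\qquad(l\ge j).
\end{equation}

\smallskip
\emph{Step 3: summation.} Take $l=j$ in \eqref{eq:cond}. Since $\beta>\rho$, we get $\sum_j|\E\Delta_j|\le C\Lambda^{-\rho}\tau^{-\alpha}B$. With \eqref{eq:expansion} and \eqref{eq:frozen}, this bounds $R^\Lambda_\tau\chi_r(u)=\E\chi_r(X)$.

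For the derivative, multiply \eqref{eq:expansion} by $\WW_\tau(w)$, with $w\in H_\Lambda$, and use \eqref{eq:CM}. The term $\E[\KK(X,p_{-1})\WW_\tau(w)]$ is bounded by \eqref{eq:frozen}. Write $\WW_\tau(w)=\sum_{l\ge0}\WW^l$, where
\[
\WW^0=\WW_\tau(P_{K_0}w),\qquad \WW^l=\WW_\tau\bigl((P_{K_l}-P_{K_{l-1}})w\bigr)\quad(l\ge1).
\]
Each $\WW^l$ is $\FF_l$-measurable, and \eqref{eq:weight} gives $\|\WW^l\|_2\le C\tau^{-1/2}e^{-2^{l-2}}\|w\|$. Condition $\Delta_j\WW^l$ on $\FF_{\max(j,l)}$ and apply \eqref{eq:cond}, with $\max(j,l)\le j+l$. This yields
\[
\sum_{j,l\ge0}\bigl|\E[\Delta_j\WW^l]\bigr|\le C\Lambda^{-\rho}\tau^{-\rho-\kappa}B\|w\|\sum_{j,l\ge0}2^{j(\rho-\beta)}\,2^{l\rho}e^{-2^{l-2}}\le C\Lambda^{-\rho}\tau^{-\alpha}B\|w\| .\qedhere
\]
\end{proof}

\section{Optimality of the Orders of Convergence}\label{sect:sharp}

The constants in Theorems~\ref{theo:main} and~\ref{theo:plain} are uniform over all data satisfying Assumption~\ref{ass:h} with given $L$ and $\gamma$. We show that the exponents cannot be improved in this class.

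\begin{theo}\label{theo:sharp}
Let $\gamma\in[0,1]$. All data below satisfy Assumption~\ref{ass:h} with $L=2$.
\begin{enumerate}
\item For $h=0$ and $g=\cos y$, one has $|V(0,0)-V_\Lambda(0,0)|\ge c\Lambda^{-\rho}$ for all $\Lambda\ge1$.
\item For every $\Lambda\ge1$ there are data with $\|P_\Lambda^\perp DV(0,0)\|\ge c\Lambda^{-\beta_*}$. Thus no function of $P_\Lambda u$ has a gradient that approximates $DV$ with an order larger than $\beta_*$.
\item Let $d=s=T=1$. For every large $\Lambda$ there is a control problem with
\[
V(0,0)-\widetilde V_\Lambda(0,0)\ge c\Lambda^{-\beta_*}(\log\Lambda)^{-2}.
\]
\end{enumerate}
\end{theo}

\begin{proof}
(1) We have $V(0,0)=e^{-v(T)/2}$ and $V_\Lambda(0,0)=e^{-v_\Lambda(T)/2}$. Moreover $v(T)-v_\Lambda(T)\ge c\Lambda^{-\rho}$.

\smallskip
(2) Choose $k$ with $\Lambda<\lambda_k\le C\Lambda$. Let $\xi=\Lambda^{\rho/2}$, $g=0$ and $h=\xi^{-\gamma}\sin(\xi y)e_k(x)$. Then
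\[
V(0,u)=\xi^{-\gamma}\int_0^Te^{-\xi^2v(\tau)/2}\langle\sin(\xi e^{\tau A}u),e_k\rangle\,d\tau,
\]
so that
\[
\langle DV(0,0),e_k\rangle=\xi^{1-\gamma}\int_0^Te^{-\xi^2v(\tau)/2-\lambda_k\tau}d\tau .
\]
The integrand is bounded below for $\tau\le\min(T,1/\Lambda)$. The right-hand side is therefore at least $c\xi^{1-\gamma}\Lambda^{-1}=c\Lambda^{-\beta_*}$.

\smallskip
(3) Here $\rho=1/2$ and $\beta_*=(3+\gamma)/4$. Define $\xi$ by $\xi^2\sigma_\Lambda^2=4\log\Lambda$, so that $\xi^2\asymp\Lambda^{1/2}\log\Lambda$. Let $\delta\in(0,1/4]$ be a small constant, chosen below, and take
\[
g=0,\qquad h=\xi^{-\gamma}\cos(\xi y)+\delta|p| .
\]
This is the Hamiltonian of a maximization problem whose drift is a control in $[-\delta,\delta]$. We have $h^{[\sigma_\Lambda^2]}=\Lambda^{-2}\xi^{-\gamma}\cos(\xi y)+\delta|p|$. Proposition~\ref{prop:wp} with $U'=0$ gives $|\widetilde V_\Lambda(0,0)|\le C\Lambda^{-2}$. It thus suffices to prove that $V(0,0)\ge c\xi^{-3-\gamma}$.

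Let $V_0$ be the solution for $\delta=0$. Then $V_0(0,0)\ge0$ and
\[
DV_0(r,u)=-\xi^{1-\gamma}\int_0^{1-r}e^{-\xi^2v(\tau)/2}\,e^{\tau A}\sin(\xi e^{\tau A}u)\,d\tau .
\]
Since $v(\tau)\ge c\sqrt\tau$, we have $\|DV_0\|_\infty\le C\xi^{-3-\gamma}$, where the supremum now includes time. Moreover
\[
V(t)-V_0(t)=\delta\int_t^1R_{r-t}\bigl[\|DV(r,\cdot)\|_{L^1(\T)}\bigr]\,dr .
\]
As $g=0$, the gradient $DV$ is bounded by \eqref{eq:DV}, and \eqref{eq:weight} gives $\|DV-DV_0\|_\infty\le2\delta\|DV\|_\infty$. Hence $\|DV-DV_0\|_\infty\le C\delta\xi^{-3-\gamma}$, and
\begin{equation}\label{eq:lower}
V(0,0)\ge\delta\int_{1/4}^{1/2}\E\|DV_0(r,Z(r))\|_{L^1(\T)}\,dr-C\delta^2\xi^{-3-\gamma}.
\end{equation}

Let $n_\tau\ge0$ be the heat kernel on $\T$. Test $DV_0(r,Z(r))$ against $-\sin(\xi Z(r))$ and use the Markov property of $Z$. The expectation in \eqref{eq:lower} is then at least
\[
\xi^{1-\gamma}\int_0^{1-r}\!\!\iint_{\T^2}n_\tau(x-x')\,\E\bigl[\sin(\xi Z(r,x))\sin(\xi Z(r+\tau,x'))\bigr]\,dx\,dx'\,d\tau .
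\]
The inner expectation equals $\frac12(e^{-\xi^2m_-/2}-e^{-\xi^2m_+/2})$, where $m_\pm=\E\bigl(Z(r,x)\pm Z(r+\tau,x')\bigr)^2$. The covariance of the two variables is $\int_0^rn_{2q+\tau}(x-x')\,dq\ge0$. So $m_+\ge m_-$, and the integrand is nonnegative everywhere.

We also have $m_+\ge v(1/4)$ and the standard increment bound $m_-\le C(|x-x'|+\sqrt\tau)$. On the region $\tau\le\xi^{-4}$, $|x-x'|\le\xi^{-2}$, the inner expectation is therefore at least $c$ once $\xi$ is large. For these $\tau$, the kernel $n_\tau$ gives mass at least $c$ to $[-\xi^{-2},\xi^{-2}]$. The expectation in \eqref{eq:lower} is thus at least $c\xi^{-3-\gamma}$, with $c$ independent of $\delta$. We obtain $V(0,0)\ge(c\delta-C\delta^2)\xi^{-3-\gamma}$, and it remains to fix $\delta$ small.
\end{proof}

\end{document}
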